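\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheoremstyle{up}{\medskipamount}{\medskipamount}{\normalfont}{0pt}{\scshape}{:}{1ex}{}
\theoremstyle{up}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{cor*}{Corollary}
\newtheorem*{ex*}{Example}
\newtheorem*{rem*}{Remark}
\newtheorem*{pr}{Proof}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{df}[lem]{Definition}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mls}{\mathrm{MLS}}
\newcommand{\Tau}{\mathrm{T}}
\newcommand{\vb}{\partial_\infty}

\title{Virtual boundaries of Hadamard spaces\\ and the length spectrum of flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

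\begin{abstract}\noindent
Two geometric actions of a group on Hadamard spaces are related by an equivariant
quasi-isometry. \textsc{Croke} and \textsc{Kleiner} determined, for groups modelled on graph
manifolds, when it extends to the virtual boundaries, and asked what replaces their geometric
data for other groups.

We show that, for every group, it extends if and only if it maps geodesics sublinearly close to
geodesics. The extension is then bi-Lipschitz for the Tits metrics, and the length spectra of
convex product subgroups agree up to rescaling the factors. Conversely, for every virtually
special group, the translation lengths in the subgroups isomorphic to $\ZZ^2$ determine the
boundary action.
\end{abstract}

\section{Introduction}

Let a group $\Gamma$ act geometrically on locally compact Hadamard spaces $(X,d)$ and $(X',d')$,
with translation length functions $\ell$ and $\ell'$. There is an equivariant quasi-isometry
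$\Phi\colon X\to X'$, unique up to bounded distance. \textsc{Gromov} asked in \cite{Gr} whether
the actions on the virtual boundaries $\vb X$ and $\vb X'$ have to be conjugate. If $\Gamma$ is
hyperbolic or $X$ has isolated flats, then $\Phi$ extends to a conjugacy \cite{Hr,HK}. In general
$\Phi$ does not extend \cite{BR}, and the boundaries need not even be homeomorphic \cite{CK1}.

For the class of admissible groups, \textsc{Croke} and \textsc{Kleiner} \cite{CK2} classified the
boundary actions by geometric data attached to the vertex groups of a graph of groups. They
obtain the extension from an estimate
\begin{equation}\label{sub}
d'\bigl(\Phi z,[\Phi x,\Phi y]\bigr)\leqslant \bigl(1+d(x,z)\bigr)\,\theta\bigl(d(x,z)\bigr)
\qquad\text{for all } x,y\in X,\ z\in[x,y],
\end{equation}
in which $\theta$ is a function vanishing at infinity, and they ask for substitutes of their
data for other groups. \textsc{Grensing} \cite{Gre} showed that the data of the vertex groups no
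longer suffice for admissible actions of higher rank. In rank $3$ he also recovered most of these
data from the boundary action, by a reduction to \cite{CK2}. For arbitrary groups,
\textsc{Hosaka} \cite{Ho} gave a sufficient condition for $\Phi$ to extend, and an equivalent
one in terms of convergent sequences in the orbits.

This article dispenses with the graph of groups. We attach geometric data to every \emph{split}
subgroup, that is, to every product $\ZZ^n\times H_1\times\dots\times H_k$ of at least two
factors in which each $H_i$ is non-elementary and contains a Morse element. The data are a
marked length spectrum for each $H_i$, taken up to scale, and a homomorphism to $\RR^n$; see
section~\ref{sec:data}. Our first result requires no hypothesis on $\Gamma$.

\begin{thmA}
The map $\Phi$ extends continuously to the virtual boundary if and only if it satisfies an
estimate \eqref{sub}. In this case:
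\begin{enumerate}
\item The extension is a homeomorphism, and it is bi-Lipschitz for the Tits metrics.
\item The geometric data are equivalent on every split subgroup which is convex in $X$ and in $X'$.
\end{enumerate}
If $\Gamma$ contains a Morse element and the two boundary actions are conjugate, then $\Phi$ extends.
\end{thmA}

In the other direction we treat all virtually special groups in the sense of \textsc{Haglund} and
\textsc{Wise} \cite{HW}. Among them are all right-angled Artin and Coxeter groups. There is no
restriction on the dimension of the flats or on the pattern in which they intersect, and the two
actions need not be cubical.

\begin{thmB}
Let $\Gamma$ be virtually special. There are finitely many split subgroups $K_1,\dots,K_s$,
convex in every geometric action of $\Gamma$, such that $\Phi$ extends to a homeomorphism of the
virtual boundaries whenever $\ell=\ell'$ on $K_1\cup\dots\cup K_s$. In particular, $\Phi$ extends
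if $\ell=\ell'$ on every subgroup isomorphic to $\ZZ^2$.
\end{thmB}

Thus, for a virtually special group with a Morse element, the lengths on $K_1,\dots,K_s$ determine
the boundary action. In turn, the boundary action determines these lengths up to finitely many real
parameters: one scaling constant for each factor $H_i$ and one scalar product for each abelian
factor. We do not prove that changing these parameters always preserves the boundary action, so
the two theorems fall short of a classification by this finite-dimensional ambiguity. They do
settle \textsc{Gromov}'s question for these groups up to finite index. The new part of the
following statement is the second, a converse to the theorem on isolated flats.

\begin{cor*}
Let $\Gamma$ be virtually special and contain a Morse element. If $\Gamma$ has no subgroup
$\FF_2\times\ZZ$, then every subgroup of finite index has only one boundary action up to
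conjugacy. Otherwise some subgroup of finite index has continuum many.
\end{cor*}

The proof of Theorem B does not use the templates of \cite{CK2}. Suppose that a geodesic of $X$
stays far from the preimage of the corresponding geodesic of $X'$. We show that nearly all of it
runs along product regions, where the two metrics agree. Both paths then have nearly the same
length in both metrics, which forces them to be close. The underlying estimate for pairs of
hyperplanes is modelled on the divergence argument of \textsc{Behrstock} and \textsc{Charney}
\cite{BC}. The last section contains the proofs of Theorem A and of the Corollary. There we use
affine maps in asymptotic cones, a notion studied in connection with boundaries by
\textsc{Bennett}, \textsc{Mooney} and \textsc{Spatzier} \cite{BMS}.

\section{Preliminaries}

We collect the facts on Hadamard spaces and on special groups which will be used. Our general
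reference is \cite{BH}. The letters $c$ and $C$ denote positive constants which depend only on the
actions under consideration and may change from line to line.

\subsection{Hadamard spaces}\label{sec:had}

We may take $\Phi$ and a quasi-inverse $\Psi$ to be equivariant and Lipschitz. To do so, send a
point to the barycenter of an orbit, weighted by an equivariant Lipschitz partition of unity.
If $e=d(x,z)+d(z,y)-d(x,y)$, comparison with a Euclidean triangle gives
\begin{equation}\label{excess}
d(z,[x,y])\leqslant\sqrt{2e\,d(x,z)}+e .
\end{equation}

A subgroup of $\Gamma$ is \emph{convex} in $X$ if it acts cocompactly on a nonempty closed convex
subset. The following facts are known.
\begin{itemize}
\item[(a)] Let $A<\Gamma$ be generated by a finite set $S$. The centralizer of $A$ acts
cocompactly on each of the convex sets $\{x\mid d(x,ax)\leqslant R\text{ for }a\in S\}$. Hence
it is convex and finitely generated; see \cite{Ru} or the proof of \cite[Lemma 1]{Gre}.
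\item[(b)] If $A$ has a minimal invariant nonempty closed convex subset $W$, then the union of
all such subsets is closed and convex. It splits as $W\times T$, with $A$ acting trivially on $T$
\cite[Theorem 4.3]{CM}.
\item[(c)] Let $H_1\times\dots\times H_k$ have finite center and act geometrically. By (a) it
fixes no point at infinity. By the splitting theorem of \cite{Mo} it preserves a closed convex
subset $W_1\times\dots\times W_k$, where $H_i$ acts geometrically on $W_i$ and trivially on the
other factors.
\end{itemize}

An element of infinite order is \emph{Morse} if its powers form a Morse quasi-geodesic in the
Cayley graph. In every geometric action such an element is a contracting isometry \cite{ChS}.
It has north-south dynamics on the boundary, and its attracting point has infinite Tits distance
from all other points \cite{BB}. We need two more facts.
\begin{itemize}
\item[(d)] Let $H$ act geometrically on a Hadamard space with base point $o$, and write
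$|g|=d(o,go)$. Suppose that $H$ contains a Morse element and is not virtually cyclic. Then $H$ has
finite center. Moreover, there is a finite set $F\subset H$ such that for all $g,h\in H$ there are
$u,u'\in F$ with
\[
|guh|\geqslant|g|+|h|-C\qquad\text{and}\qquad \ell(gu')\geqslant|g|-C .
\]
This is the extension lemma for contracting elements; see \cite{Ya} and \cite{WXY}.
\item[(e)] If $g_no\to\xi$ and $g_n^{-1}o\to\eta$, and if $\beta$ has Tits distance greater than
$\pi$ from $\eta$, then $g_n\beta\to\xi$ \cite{PS}.
\end{itemize}

\subsection{Special groups}\label{sec:special}

We call a group \emph{special} if it is the fundamental group of a compact special cube complex.
Let $\Gamma$ be special. By \cite{HW} it is a subgroup of a right-angled Artin group, say with $N$
standard generators, and it acts cocompactly on a convex subcomplex $Y$ of the universal cover of
the Salvetti complex. The vertices of $Y$ are elements of the Artin group. Each hyperplane is
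labelled by a generator, and hyperplanes which cross have distinct commuting labels. For a set
$\Lambda$ of generators, let $A_\Lambda$ be the subgroup it generates. Let $\Lambda^\perp$ be the
set of generators outside $\Lambda$ which commute with all of $\Lambda$.

A \emph{region} is a subcomplex $P=Y\cap gA_\Lambda A_{\Lambda^\perp}$ with $g\in Y$, together with
its decomposition as the product of the \emph{fibres} $Y\cap gA_\Lambda$ and
$Y\cap gA_{\Lambda^\perp}$. A vertex lies in at most $2^N$ regions and at most $2^N$ fibres.
Therefore there are finitely many $\Gamma$-orbits of both, and $\Gamma\cap gA_\Lambda g^{-1}$ acts
cocompactly on $Y\cap gA_\Lambda$. A region is \emph{thick} if both fibres are unbounded. By the
finiteness just noted, this holds as soon as both have diameter greater than some constant $C_0$.

The centralizer of any subset of $\Gamma$ acts cocompactly on a convex subcomplex of $Y$
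\cite[Section 3]{Fi}. Every subgroup with this property has a subgroup of finite index of the form
\begin{equation}\label{dec}
\ZZ^n\times H_1\times\dots\times H_k ,
\end{equation}
where each $H_i$ is non-cyclic and contains a Morse element. Indeed, its essential core is a product
of irreducible complexes, and different factors carry disjoint, commuting sets of labels. As above,
each factor has a cocompact stabilizer which acts trivially on the other factors. This stabilizer
contains a contracting isometry of its factor by \cite{CS}.

Let $h$ and $h'$ be disjoint hyperplanes of $Y$. Let $\Lambda=\Lambda(h,h')$ be the set of labels
of $h$, of $h'$ and of the hyperplanes separating them. A shortest edge path which crosses first
$h$ and then $h'$ crosses exactly these hyperplanes. With $g$ its initial vertex, put
\[
P(h,h')=Y\cap gA_\Lambda A_{\Lambda^\perp},\qquad B(h,h')=Y\cap gA_{\Lambda^\perp}.
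\]

\begin{lem}\label{bridge}
These sets do not depend on the path, and the following holds.
\begin{enumerate}
\item $d_Y(z,B(h,h'))\leqslant C\,(d_Y(z,z')+1)$ for all $z\in h$ and $z'\in h'$.
\item Let $h,k,k',h'$ be nested in this order, where $k=h$ and $k'=h'$ are allowed. Then
$\Lambda(k,k')\subset\Lambda(h,h')$. If these sets are equal, then $P(k,k')=P(h,h')$.
\end{enumerate}
\end{lem}

\begin{pr}
Let $\rho$ be the gate map onto the side of the carrier of $h$ which faces away from $h'$. The image
of the carrier of $h'$ under $\rho$ is a convex subcomplex. It contains the initial vertex of every
shortest path as above, and its hyperplanes are those crossing both $h$ and $h'$. Such a hyperplane
also crosses every hyperplane in between, so its label lies in $\Lambda^\perp$. Hence the image is
contained in $gA_{\Lambda^\perp}$. This gives the independence of the path. It also gives the first
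claim, since $\rho$ is Lipschitz and moves $z$ by at most $1$.

The inclusion in the second claim is clear. The shortest path for $(h,h')$ contains vertices $v$
and $v'$ just before it crosses $k$ and just after it crosses $k'$. The gate of $v'$ in the side of
the carrier of $k$ which contains $v$ belongs to $B(k,k')$. It lies on a combinatorial geodesic from
$v$ to $v'$, hence in $gA_\Lambda$. If the label sets agree, the two regions are therefore defined
by the same coset. \qed
\end{pr}

\section{Split subgroups}

We now define the data and show that, in a special group, finitely many split subgroups account for
all thick regions.

\subsection{Geometric data}\label{sec:data}

\begin{df}
A subgroup $K=\ZZ^n\times H_1\times\dots\times H_k$ of $\Gamma$ is \emph{split} if
$n+k\geqslant2$ and each $H_i$ is finitely generated, is not virtually cyclic, and contains an
element which is Morse in $H_i$.
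\end{df}

Let $K$ be split and convex in $X$. By the Flat Torus Theorem and (c), it acts geometrically on a
convex subset
\[
Q=\EE^n\times W_1\times\dots\times W_k .
\]
It acts on $W_i$ through $H_i$ and on $\EE^n$ by translations, with $\ZZ^n$ acting as a lattice.
This lattice identifies the space of translations with $\ZZ^n\otimes\RR$. The \emph{geometric data}
of $K$ are the translation length functions on the $W_i$ and the translation homomorphism,
\[
\mls_i\colon H_i\to\RR_{\geqslant0},\qquad \Tau\colon K\to\ZZ^n\otimes\RR .
\]
If $g\in K$ has components $g_i\in H_i$, then
\begin{equation}\label{pyth}
\ell(g)^2=\|\Tau(g)\|^2+\sum\nolimits_i\mls_i(g_i)^2 ,
\end{equation}
where the norm is that of $\EE^n$. The data in $X$ and $X'$ are \emph{equivalent} if $\Tau'=\Tau$
and $\mls_i'=\lambda_i\mls_i$ with constants $\lambda_i>0$. The two norms on $\ZZ^n\otimes\RR$ are
not required to agree.

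\begin{ex*}
In an admissible action of any rank, a vertex group is virtually the centralizer of its free abelian
normal subgroup. It is therefore convex, and virtually a product $\ZZ^n\times H_1$ with $H_1$
non-elementary hyperbolic \cite[II.7.1]{BH}. The data above are then those of \cite{CK2} and
\cite{Gre}. So Theorem~A recovers them at every vertex and in every rank.

The counterexample in \cite{Gre} contains a further convex split subgroup $\ZZ\times\check\Gamma$,
with $\check\Gamma$ admissible of rank $2$. The deformation constructed there lengthens some
elements of $\check\Gamma$ and preserves the lengths of others. The data of this subgroup are
therefore inequivalent, which accounts for the failure of $\Phi$ to extend.
\end{ex*}

\begin{lem}\label{rough}
Let $K$ be split and convex in $X$ and $X'$, with $\ell=\ell'$ on $K$. For base points $o$ and
$o'$, the difference $d(o,go)-d'(o',go')$ is bounded on $K$.
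\end{lem}

\begin{pr}
Apply (d) to each component of $g$. By \eqref{pyth} there is an element $u$ in a fixed finite subset
of $K$ with $\ell(gu)\geqslant d(o,go)-C$. Hence
\[
d(o,go)\leqslant\ell'(gu)+C\leqslant d'(o',go')+C .
\]
The reverse inequality follows by symmetry. \qed
\end{pr}

\subsection{Thick regions}

\begin{prop}\label{thick}
Let $\Gamma$ be special and $P$ a thick region. There is a split subgroup $K$, convex in every
geometric action of $\Gamma$, such that $P$ lies within bounded distance of a $K$-orbit in $Y$.
\end{prop}

\begin{pr}
Write $P=Y\cap gA_\Lambda A_{\Lambda^\perp}$. The infinite groups
$A=\Gamma\cap gA_\Lambda g^{-1}$ and $B=\Gamma\cap gA_{\Lambda^\perp}g^{-1}$ commute, and
$A\times B$ acts cocompactly on $P$. Let $B_1\supset B$ be the centralizer of $A$ in $\Gamma$, and
let $A_1\supset A$ be the centralizer of $B_1$. Then $B_1$ is also the centralizer of $A_1$.

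Both groups have subgroups of finite index of the form \eqref{dec}. Their non-abelian factors commute
with each other and have trivial center, and their abelian factors generate a free abelian group
which centralizes all of them. So these factors generate a subgroup $K$ of finite index in $A_1B_1$
which is again of the form \eqref{dec}. Since $A_1$ and $B_1$ are infinite and $K$ is not cyclic,
there are at least two factors. Thus $K$ is split.

Let $\Gamma$ act geometrically on $X$. By (a) the group $A_1$ is convex, so it acts cocompactly on a
minimal invariant convex set $W$. The set $W\times T$ in (b) is invariant under $A_1B_1$. For a fixed
$w\in W$, each generator of $A_1$ has constant displacement on $\{w\}\times T$. By (a), this slice
lies within bounded distance of a $B_1$-orbit. Every point of $W\times T$ can be moved by $A_1$ to
within bounded distance of the slice. Hence $A_1B_1$ acts cocompactly on $W\times T$. \qed
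\end{pr}

\section{Proof of Theorem B}\label{sec:B}

Neither $\Phi$ nor the question of its extension changes on passing to a subgroup of finite index.
So we assume that $\Gamma$ is special. Let $K_1,\dots,K_s$ be the subgroups which
Proposition~\ref{thick} assigns to representatives of the orbits of thick regions. Each is a product
of two infinite torsion-free groups, so each of its elements lies in a subgroup isomorphic to
$\ZZ^2$. The last assertion of the theorem therefore follows from the first.

Assume that $\ell=\ell'$ on all the $K_j$. Fix an equivariant Lipschitz quasi-isometry
$\pi\colon X\to Y$. By Lemma~\ref{rough} and equivariance,
\begin{equation}\label{near}
d'(\Phi u,\Phi v)\leqslant d(u,v)+C(\rho+1)
\end{equation}
whenever $\pi u$ and $\pi v$ lie within distance $\rho$ of the same thick region. The situation is
symmetric in $X$ and $X'$, so everything we prove for $\Phi$ also holds for $\Psi$.

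\subsection{Segments with a companion}

Let $\gamma$ be a geodesic segment in $X$, parametrized by arclength. For a parameter interval
$J=[s,t]$ put
\[
\Delta(J)=d'\bigl(\Phi\gamma(s),\Phi\gamma(t)\bigr)-|J| .
\]
This quantity is subadditive under subdivision and is at most $C|J|$. Let $\kappa\in(0,1)$ be a
constant, to be fixed in the next proof. A \emph{companion} of $J$ is a path at constant distance
$\kappa|J|$ from $\gamma$ whose endpoints project to $\gamma(s)$ and $\gamma(t)$.

\begin{lem}\label{step}
There are constants $\kappa,c,C,m_0$ with the following property. Let $m\geqslant m_0$ be an
integer. Let $I$ be an interval of length $w\geqslant m^{N+1}$ which has a companion of length at
most $\sqrt m\,w$. Then $I$ contains at most $m^N$ non-overlapping intervals $J$ with
\[
\sum|J|\geqslant cw\qquad\text{and}\qquad\sum\Delta(J)\leqslant Cw/m .
\]
\end{lem}

\begin{pr}
Let $\alpha$ and $\alpha^*$ be the images under $\pi$ of $\gamma|_I$ and of the companion. The
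endpoints of $\alpha$ are separated by at least $cw$ hyperplanes. Any two of these are nested or
cross, and at most $N$ of them cross pairwise. By Dilworth's theorem, at least $cw/N$ of them form a
nested chain. At most $C(\kappa w+1)$ members of the chain separate an endpoint of $\alpha$ from the
corresponding endpoint of $\alpha^*$. We fix $\kappa$ so small that at least half of the chain is
left when these are removed. We obtain a chain $h_0,\dots,h_n$, all of whose members separate the
endpoints of both paths in the same direction. We may assume that $n\geqslant cw$ and that $m^N$
divides $n$.

For $0\leqslant j\leqslant N$ divide $[0,n]$ into $m^j$ intervals of equal length, the \emph{blocks
of level} $j$. A block $[a,b]$ has the label set $\Lambda(h_a,h_b)$ and the region $P(h_a,h_b)$.
A block of level $j\geqslant1$ is \emph{full} if it has the same label set as its parent, the block
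of level $j-1$ containing it. Label sets are nonempty and have at most $N$ elements, so among $N+1$
nested blocks at least one is full. Hence there is a level $j\geqslant1$ with at least $m^j/N$ full
blocks. We fix this level.

The times at which $\alpha$ first meets $h_0,\dots,h_n$ are increasing, and so are those for
$\alpha^*$. Thus the blocks of level $j$ determine non-overlapping subpaths of both paths. Discard a
block if its subpath of $\gamma$ is longer than $4Nw/m^j$, or if its subpath of the companion is
longer than $4N\sqrt m\,w/m^j$. Each condition discards at most $m^j/4N$ blocks. At least $m^j/2N$
full blocks remain, and we call them \emph{good}.

Let $[a,b]$ be good and let $P$ be the region of its parent. By Lemma~\ref{bridge}, the set
$B(h_a,h_b)$ is a fibre of $P$. It comes within distance $Cw/m^j$ of the point where $\alpha$ first
meets $h_a$, and within distance $Cw/\sqrt m$ of $\alpha^*$. The paths $\alpha$ and $\alpha^*$ are at
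distance at least $c\kappa w-C$ from each other. So this fibre has diameter greater than $C_0$ once
$m_0$ is large. The other fibre of $P$ is crossed by the more than $m$ nested hyperplanes of the
parent block. Hence $P$ is thick.

Now consider a block of level $j-1$ which contains $p\geqslant2$ good blocks. Let $J$ be the time
interval between the first meetings of $\alpha$ with the initial hyperplanes of the first and of the
last of these blocks. Both endpoints of $\alpha|_J$ lie within $Cw/m^j$ of the same thick region, so
\eqref{near} gives $\Delta(J)\leqslant Cw/m^j$. Since disjoint hyperplanes are at distance at least
$1$, we have $|J|\geqslant c(p-1)n/m^j$. There are at most $m^{j-1}$ such intervals, and they do not
overlap. Therefore $\sum\Delta(J)\leqslant Cw/m$, and for $m_0\geqslant4N$
\[
\sum|J|\geqslant c\Bigl(\frac{m^j}{2N}-m^{j-1}\Bigr)\frac{n}{m^j}\geqslant cw . \qed
\]
\end{pr}

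\subsection{Wide segments}

Iterating Lemma~\ref{step} covers almost all of a segment. The rate we obtain is not polynomial, but
it is summable over dyadic scales.

\begin{lem}\label{wide}
Let $\beta$ be a path of length at most $r$ with the same endpoints as $\gamma$. Let $\sigma$ be a
parameter interval such that $\gamma(\sigma)$ has distance at least $D\geqslant1$ from $\beta$. Then
\[
\Delta(\sigma)\leqslant C\bigl(re^{-c\sqrt{\log D}}+D\bigr).
\]
\end{lem}

\begin{pr}
We may assume that $D$ is large and that $|\sigma|\geqslant D$. Note that $|\sigma|\leqslant r$.
Parametrize $\beta$ by arclength, and let $s(t)$ be the first time at which the projection of $\beta$
to $\gamma$ equals $\gamma(t)$. For $I=[t_1,t_2]$ put $\nu(I)=s(t_2)-s(t_1)$. This is additive, with
total at most $r$.

Every $I\subset\sigma$ with $|I|\leqslant D$ has a companion of length at most $\nu(I)$. To see
this, follow $\beta$ up to time $s(t_2)$, starting at the last earlier time at which it projects to
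$\gamma(t_1)$. This subpath projects into $\gamma(I)$, so it has distance at least $D$ from $\gamma$.
Its nearest point projection onto the closed $\kappa|I|$-neighbourhood of $\gamma$ is the required
companion. That neighbourhood is convex, so the projection does not increase length.

Let $m\geqslant m_0$. Let $k\leqslant C\log m$ be such that $(1-c)^k\leqslant1/m$, with $c$ as in
Lemma~\ref{step}. Suppose that
\begin{equation}\label{size}
D\geqslant2m^{(N+1)k}.
\end{equation}
Divide $\sigma$ into intervals of length between $D/2$ and $D$, the windows of stage $0$. We pass
from one stage to the next as follows.
\begin{itemize}
\item Discard the windows $I$ with $\nu(I)>\sqrt m\,|I|$. Their total length is at most $r/\sqrt m$.
\item From every other window remove the intervals provided by Lemma~\ref{step}. The sum of $\Delta$
over all of these is at most $Cr/m$.
\item Among the remaining components of a window $I$, discard those shorter than $|I|/m^{N+1}$.
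Their total length, over all windows, is at most $2r/m$. The other components are the windows of the
next stage.
\end{itemize}
By \eqref{size}, all windows of the stages $0,\dots,k-1$ have length at least $m^{N+1}$, so
Lemma~\ref{step} applies. The windows of stage $k$ have total length at most $(1-c)^kr\leqslant r/m$.
Using $\Delta(J)\leqslant C|J|$ for these and for all discarded intervals, subadditivity gives
\[
\Delta(\sigma)\leqslant Ckr/\sqrt m\leqslant Crm^{-1/3}.
\]
Condition \eqref{size} can be met with $\log m\geqslant c\sqrt{\log D}$, and the claim follows. \qed
\end{pr}

\subsection{Sublinear deviation}

From here on we use only Lemma~\ref{wide}, for $\Phi$ and for $\Psi$, and no further property of
$\Gamma$.

\begin{prop}\label{dev}
There is a function $\vartheta(r)=Ce^{-c\sqrt{\log r}}$ such that, whenever
$d(x,y)\leqslant r$ with $r\geqslant2$, the image of $[x,y]$ lies within distance $r\vartheta(r)$ of
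$[\Phi x,\Phi y]$.
\end{prop}

\begin{pr}
We may assume that $r$ is large. Let $\gamma=[x,y]$ and $\gamma'=[\Phi x,\Phi y]$. Let $\beta$ be the
path $\Psi\gamma'$, extended by segments of bounded length so that it joins $x$ to $y$. Its length is
at most $Cr$. Put $D=\sqrt r$ and $E=re^{-c\sqrt{\log r}}$, with $c$ so small that $D\leqslant CE$ and
that the bounds from Lemma~\ref{wide} used below are at most $CE$.

Let $z\in\gamma$. If $d(z,\beta)\leqslant D$, there is nothing to prove. Otherwise let $[a,b]$ be the
maximal subsegment of $\gamma$ which contains $z$ and has distance at least $D$ from $\beta$.
Lemma~\ref{wide}, applied to $[a,z]$ and to $[z,b]$, gives
\begin{equation}\label{up}
d'(\Phi a,\Phi z)+d'(\Phi z,\Phi b)\leqslant d(a,b)+CE .
\end{equation}

Both $a$ and $b$ are at distance $D$ from $\beta$, so there are points $a',b'\in\gamma'$ within
distance $CD$ of $\Phi a$ and $\Phi b$. Let $\beta'$ be the concatenation of $[a',\Phi a]$,
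$\Phi[a,b]$ and $[\Phi b,b']$. Its length is at most $Cr$, and its middle part has distance at least
$cD$ from $\gamma'$. Hence, apart from two end pieces of length at most $CD$, the segment $[a',b']$
has distance at least $cD$ from $\beta'$. Lemma~\ref{wide} for $\Psi$ now gives
\begin{equation}\label{low}
d(a,b)\leqslant d'(a',b')+CE .
\end{equation}
Combining \eqref{up} and \eqref{low}, we get
$d'(a',\Phi z)+d'(\Phi z,b')\leqslant d'(a',b')+CE$. By \eqref{excess}, the distance from $\Phi z$ to
$[a',b']\subset\gamma'$ is at most $C\sqrt{rE}$. \qed
\end{pr}

It remains to replace the length of the segment by the distance from its initial point. Let
$z\in[x,y]$ with $t=d(x,z)$ large. Let $z_j\in[x,y]$ be the point at distance
$\min\{2^jt,\,d(x,y)\}$ from $x$, and put $\gamma_j'=[\Phi x,\Phi z_j]$. Set $p_0=\Phi z$, and let
$p_{j+1}$ be the projection of $p_j$ to $\gamma'_{j+1}$. Projections fix $\Phi x$ and do not increase
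distances, so $d'(\Phi x,p_j)\leqslant Ct$ for all $j$. As long as $z_j\neq y$, the segment
$\gamma_j'$ has length at least $c2^jt$. Convexity of the metric and Proposition~\ref{dev} then give
\[
d'(p_j,p_{j+1})\leqslant\frac{Ct}{2^jt}\;d'(\Phi z_j,\gamma'_{j+1})\leqslant Ct\,\vartheta(2^{j+1}t).
\]
Summing over $j$, we obtain
\[
d'\bigl(\Phi z,[\Phi x,\Phi y]\bigr)\leqslant Ct\sum\nolimits_{j\geqslant1}\vartheta(2^jt).
\]
The series converges, and its sum tends to $0$ as $t\to\infty$. This is an estimate \eqref{sub}. By
\cite[Lemma 2.5]{CK2} the map $\Phi$ extends continuously to the virtual boundary. The same holds for
$\Psi$, and the two extensions are inverse to each other. This proves Theorem~B. \qed

\section{Retrieval of geometric data}\label{sec:A}

In this section $\Gamma$ is again an arbitrary group acting geometrically on $X$ and $X'$. We prove
Theorem~A and then deduce the Corollary. All asymptotic cones are taken with respect to a fixed
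non-principal ultrafilter.

\subsection{Necessity of the sublinear estimate}

That \eqref{sub} implies continuity at infinity is \cite[Lemma 2.5]{CK2}. We prove the converse.

\begin{prop}\label{nec}
If $\Phi$ extends continuously to $\vb X$, then it satisfies an estimate \eqref{sub}.
\end{prop}

\begin{pr}
Suppose not. Then there are $\delta>0$ and points $z_n\in[x_n,y_n]$ with $r_n=d(x_n,z_n)\to\infty$
and $d'(\Phi z_n,[\Phi x_n,\Phi y_n])\geqslant\delta r_n$. Let $\gamma_n$ parametrize $[x_n,y_n]$ by
arclength. In the asymptotic cone of $X'$ with scales $r_n$ and base points $\Phi x_n$, consider the
bi-Lipschitz curve and the $1$-Lipschitz function
\[
\varphi(t)=\lim\Phi\gamma_n(tr_n)\quad(0\leqslant t\leqslant1),\qquad
b=\lim\frac{d'(\,\cdot\,,\Phi y_n)-d'(\Phi x_n,\Phi y_n)}{r_n}.
\]
By \eqref{excess}, the difference $b(\varphi(0))-b(\varphi(1))$ is strictly less than the distance
between $\varphi(0)$ and $\varphi(1)$, and hence less than the length of $\varphi$. Lipschitz curves
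are metrically differentiable almost everywhere \cite{Ki}. So there are $t\in(0,1)$, $v>0$ and
$\alpha\in(0,\pi]$ with $(b\circ\varphi)'(t)=-v\cos\alpha$ and
\[
d\bigl(\varphi(s),\varphi(s')\bigr)=v|s-s'|+o\bigl(|s-t|+|s'-t|\bigr).
\]

For small $h>0$ let $q_n^\pm=\gamma_n((t\pm h)r_n)$, and let $M_n$ be the midpoint of
$[\Phi q_n^-,\Phi q_n^+]$. In the following, $o(\cdot)$ refers to $h\to0$, and the statements hold
for almost all $n$ in the sense of the ultrafilter. By \eqref{excess} and the last display,
\[
d'\bigl(M_n,\Phi\gamma_n(tr_n)\bigr)=o(h)\,r_n .
\]
Thus the convex function $d'(\,\cdot\,,\Phi y_n)$ has average slope $-\cos\alpha+o(1)$ on
$[\Phi q_n^-,M_n]$. Its derivative at $M_n$ in the direction of $\Phi q_n^+$ is at least this slope.
By the first variation formula, for small $h$,
\begin{equation}\label{angle}
\angle_{M_n}(\Phi q_n^+,\Phi y_n)\geqslant\alpha/2 .
\end{equation}
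On the other hand, $\Psi M_n$ lies within $o(h)r_n$ of $\gamma_n(tr_n)$. By convexity $q_n^+$ lies
within $o(h)r_n$ of $[\Psi M_n,y_n]$, while its distance from $\Psi M_n$ is at least $hr_n/2$.

Now let $h\to0$, choosing $n$ for each $h$ so that $hr_n\to\infty$. Translate by $\Gamma$ so that
$\Psi M_n$, and with it $M_n$, stays in a compact set. After passing to a subsequence, $q_n^+$ and
$y_n$ converge to the same point of $\vb X$. By continuity, $\Phi q_n^+$ and $\Phi y_n$ converge to
the same point of $\vb X'$. The angles in \eqref{angle} then tend to $0$, a contradiction. \qed
\end{pr}

\subsection{Tits metrics and conjugacies}

Assume \eqref{sub}, and let $\vb\Phi$ be the extension. It is surjective because the image of $\Phi$
is coarsely dense. If $\gamma_\xi$ is the ray from $o$ to $\xi$, then $\Phi\gamma_\xi(t)$ lies within
$o(t)$ of the ray from $\Phi o$ to $\vb\Phi(\xi)$. Suppose that $\vb\Phi(\xi)=\vb\Phi(\eta)$. Then
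$\Phi\gamma_\xi(t)$ lies within $o(t)$ of $\Phi\gamma_\eta$, so $\gamma_\xi(t)$ lies within $o(t)$ of
$\gamma_\eta$, and $\xi=\eta$. Hence $\vb\Phi$ is a homeomorphism, and by compactness its inverse
extends $\Psi$.

Let $L$ be a multiplicative quasi-isometry constant of $\Phi$. The points $\Phi\gamma_\xi(t)$ and
$\Phi\gamma_\eta(t)$ have distance at least $t/L-C$ from $\Phi o$. Their distance from each other is
at most $2Lt\sin\frac12\angle(\xi,\eta)+C$. Comparison angles along two rays converge to the angle
between their endpoints, so
\[
\sin\tfrac12\angle\bigl(\vb\Phi(\xi),\vb\Phi(\eta)\bigr)\leqslant L^2\sin\tfrac12\angle(\xi,\eta).
\]
The same holds for $\Psi$. So $\vb\Phi$ is bi-Lipschitz for the angular metrics, and therefore for
their length metrics, the Tits metrics. This is assertion 1 of Theorem~A.

For the last assertion of the theorem, drop the assumption \eqref{sub}. Let $\Gamma$ contain a Morse
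element and let $\chi\colon\vb X\to\vb X'$ be an equivariant homeomorphism. The virtually cyclic case
is trivial. In the other case, the conjugates of a Morse element have infinitely many attracting
points. By north-south dynamics, $\chi$ maps the attracting point of such an element in $\vb X$ to
its attracting point in $\vb X'$.

Let $g_no\to\xi$ and $o'=\Phi o$. Pass to any subsequence along which $g_no'\to\xi'$,
$g_n^{-1}o\to\eta$ and $g_n^{-1}o'\to\eta'$. Choose one of the attracting points $\beta$ with
$\beta\neq\eta$ and $\chi(\beta)\neq\eta'$. By (e), we have $g_n\beta\to\xi$ and
$g_n\chi(\beta)\to\xi'$. Hence $\xi'=\chi(\xi)$, and $\chi$ is a continuous extension of $\Phi$.

\subsection{Equivalence of the data}

Assume \eqref{sub} again. Let $f\colon Z\to Z'$ be the bi-Lipschitz homeomorphism which $\Phi$ induces
between asymptotic cones of $X$ and $X'$. Geodesic segments in $Z$ are ultralimits of segments in
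$X$. So $f$ maps every geodesic segment onto a geodesic segment.

\begin{lem}\label{affine}
The map $f$ sends every flat plane $\Pi\subset Z$ affinely onto a flat plane.
\end{lem}

\begin{pr}
The map $f$ preserves lines and convex hulls. Being bi-Lipschitz, it also preserves parallelism of
lines. By the Flat Strip Theorem, it maps each strip in $\Pi$ onto a flat strip. Exhausting $\Pi$ by
strips shows that $f(\Pi)$ is a flat plane. A bijection between Euclidean planes which maps lines
onto lines is affine. \qed
\end{pr}

Let $K$ be split and convex in both spaces, with convex sets $Q$ and $Q'$ as in
section~\ref{sec:data}. Take the cones with scales $j\to\infty$ and a fixed base point $o\in Q$.
The cones of $Q$ and $Q'$ are products of $\EE^n$ with the cones of the factors $W_i$ and $W_i'$, and
$f$ maps the first to the second.

Let $g,h\in H_i$ have infinite order. By (d), applied to $g^{j^2}$ and $h^{j^2}$ acting on $W_i$,
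there are elements $u_j$ in a finite subset of $H_i$ such that the $W_i$-components of $g^{-j^2}o$ and
$u_jh^{j^2}o$ have distance at least $j^2(\mls_i(g)+\mls_i(h))-C$. Put
\[
\varphi(t)=\lim_j\zeta\,g^{\lfloor tj\rfloor}o\quad(t\leqslant0),\qquad
\varphi(t)=\lim_j\zeta\,u_jh^{\lfloor tj\rfloor}o\quad(t\geqslant0).
\]
Here $\zeta=\zeta(j,t)\in\ZZ^n$ is chosen so that $\Tau$ is bounded on the elements applied to $o$.
Then $\varphi$ traces a geodesic line in a fibre of the $i$-th factor. Its speed is $\mls_i(g)$ for
$t<0$ and $\mls_i(h)$ for $t>0$. There is at least one other factor, and it contains a line through
the base point. So $\varphi$ lies in a flat plane. By Lemma~\ref{affine}, the curve $f\circ\varphi$
becomes a geodesic of constant speed once $\varphi$ is reparametrized by arclength.

The projections of a constant speed geodesic to the factors of a product are again constant speed
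geodesics. For $t<0$, the projection of $f\circ\varphi$ to the $i$-th factor has speed $\mls_i'(g)$,
and its projection to $\EE^n$ has velocity $(\Tau'-\Tau)(g)$. For $t>0$ the same holds with $h$ in
place of $g$. Hence
\[
\frac{\mls_i'(g)}{\mls_i(g)}=\frac{\mls_i'(h)}{\mls_i(h)}
\qquad\text{and}\qquad
\frac{(\Tau'-\Tau)(g)}{\mls_i(g)}=\frac{(\Tau'-\Tau)(h)}{\mls_i(h)} .
\]
The first equation says that $\mls_i'$ is proportional to $\mls_i$. The second, with $h=g^{-1}$, gives
$\Tau'(g)=\Tau(g)$. All data vanish on elements of finite order, and $\Tau'=\Tau$ on $\ZZ^n$ by
definition. So the data are equivalent, which completes the proof of Theorem~A. \qed

\subsection{Proof of the Corollary}

If $\Gamma$ has no subgroup $\FF_2\times\ZZ$, then it is hyperbolic relative to virtually abelian
subgroups \cite{Ge}, and so are its subgroups of finite index. Every Hadamard space on which one of
them acts geometrically has isolated flats \cite{HK}, and $\Phi$ extends by \cite{Hr}.

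Now suppose that $\Gamma$ contains $\FF_2\times\ZZ$. We may assume that $\Gamma$ is special. Some
non-trivial element then has a centralizer containing $\FF_2$. This centralizer has a subgroup $K$ of
finite index of the form \eqref{dec}, with $n\geqslant1$ and $k\geqslant1$. Thus $K$ is split. By (a),
and since roots in right-angled Artin groups are unique, its intersection with any subgroup
$\Gamma_0<\Gamma$ of finite index is convex in every geometric action of $\Gamma_0$.

As in section~\ref{sec:special}, choose $H_1$ to be the stabilizer of an irreducible factor $W_1$ of
the essential core of the centralizer. Let $a,b\in H_1$ be independent Morse elements, with
combinatorial axes in $W_1$. These axes have only finitely many hyperplanes in common. Choose a
hyperplane $h$ which crosses the axis of $a$ but not that of $b$, and let $\Gamma_h$ be its stabilizer.

The elements $g\in\Gamma$ for which $gh$ crosses the axis of $b$ form a finite union of double cosets
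$\langle b\rangle g\Gamma_h$, and this union does not contain the identity. Both $\langle b\rangle$
and $\Gamma_h$ act cocompactly on convex subcomplexes. Double cosets of such subgroups of a special
group are closed in the profinite topology \cite[Appendix]{Re}. Hence there is a subgroup $\Gamma_0$
of finite index such that no hyperplane in the orbit $\Gamma_0h$ crosses the axis of $b$. Replace $a$
and $b$ by powers lying in $\Gamma_0$.

For $t\geqslant1$, give the edges dual to $\Gamma_0h$ the length $t$ and all other edges the length
$1$. The resulting complex $Y_t$ of rectangular boxes is a Hadamard space on which $\Gamma_0$ acts
geometrically. Let $\ell_t$ be its translation length function, which is positive on $a$ and $b$ and
continuous in $t$. The axis of $b$ keeps its length, so $\ell_t(b)$ is bounded. The axis of $a$
crosses hyperplanes of $\Gamma_0h$ periodically, so $\ell_t(a)\to\infty$. Thus the ratio
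$\ell_t(a)/\ell_t(b)$ takes continuum many values.

The product decomposition of the core persists in $Y_t$, and $H_1$ acts trivially on its other
factors. So $\ell_t=\mls_1$ on $H_1\cap\Gamma_0$. Consequently, actions with different ratios have
inequivalent data on the product of the intersections of $\Gamma_0$ with the factors of $K$. Since
$\Gamma_0$ contains a Morse element, Theorem~A shows that their boundary actions are not conjugate. \qed

\begin{thebibliography}{WXY}

\bibitem[BB]{BB} W. Ballmann and S. Buyalo, \emph{Periodic rank one geodesics in Hadamard spaces},
Contemp. Math. 469 (2008).

\bibitem[BC]{BC} J. Behrstock and R. Charney, \emph{Divergence and quasimorphisms of right-angled
Artin groups}, Math. Ann. 352 (2012).

\bibitem[BMS]{BMS} H. Bennett, C. Mooney and R. Spatzier, \emph{Affine maps between CAT(0) spaces},
Geom. Dedicata 180 (2016).

\bibitem[BR]{BR} P. Bowers and K. Ruane, \emph{Boundaries of nonpositively curved groups of the form
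$G\times\ZZ^n$}, Glasgow Math. J. 38 (1996).

\bibitem[BH]{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature},
Springer, 1999.

\bibitem[CM]{CM} P.-E. Caprace and N. Monod, \emph{Isometry groups of non-positively curved spaces:
structure theory}, J. Topol. 2 (2009).

\bibitem[CS]{CS} P.-E. Caprace and M. Sageev, \emph{Rank rigidity for CAT(0) cube complexes},
Geom. Funct. Anal. 21 (2011).

\bibitem[ChS]{ChS} R. Charney and H. Sultan, \emph{Contracting boundaries of CAT(0) spaces},
J. Topol. 8 (2015).

\bibitem[CK1]{CK1} C. Croke and B. Kleiner, \emph{Spaces with nonpositive curvature and their ideal
boundaries}, Topology 39 (2000).

\bibitem[CK2]{CK2} C. Croke and B. Kleiner, \emph{The geodesic flow of a nonpositively curved graph
manifold}, Geom. Funct. Anal. 12 (2002).

\bibitem[Fi]{Fi} E. Fioravanti, \emph{On automorphisms and splittings of special groups},
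Compos. Math. 159 (2023).

\bibitem[Ge]{Ge} A. Genevois, \emph{Negative curvature in graph braid groups},
Internat. J. Algebra Comput. 31 (2021).

\bibitem[Gre]{Gre} S. Grensing, \emph{Virtual boundaries of Hadamard spaces with admissible actions
of higher rank}, arXiv:1011.3146.

\bibitem[Gr]{Gr} M. Gromov, \emph{Asymptotic invariants of infinite groups},
London Math. Soc. Lecture Note Ser. 182, 1993.

\bibitem[HW]{HW} F. Haglund and D. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008).

\bibitem[Ho]{Ho} T. Hosaka, \emph{On equivariant homeomorphisms of boundaries of CAT(0) groups and
Coxeter groups}, arXiv:1309.2518.

\bibitem[Hr]{Hr} G. C. Hruska, \emph{Geometric invariants of spaces with isolated flats},
Topology 44 (2005).

\bibitem[HK]{HK} G. C. Hruska and B. Kleiner, \emph{Hadamard spaces with isolated flats},
Geom. Topol. 9 (2005).

\bibitem[Ki]{Ki} B. Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the
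Hausdorff measure}, Proc. Amer. Math. Soc. 121 (1994).

\bibitem[Mo]{Mo} N. Monod, \emph{Superrigidity for irreducible lattices and geometric splitting},
J. Amer. Math. Soc. 19 (2006).

\bibitem[PS]{PS} P. Papasoglu and E. Swenson, \emph{Boundaries and JSJ decompositions of
CAT(0)-groups}, Geom. Funct. Anal. 19 (2009).

\bibitem[Re]{Re} E. Reyes, \emph{On cubulated relatively hyperbolic groups}, Geom. Topol. 27 (2023).

\bibitem[Ru]{Ru} K. Ruane, \emph{Dynamics of the action of a CAT(0) group on the boundary},
Geom. Dedicata 84 (2001).

\bibitem[WXY]{WXY} R. Wan, X. Xu and W. Yang, \emph{Marked length spectrum rigidity in groups with
contracting elements}, preprint, 2024.

\bibitem[Ya]{Ya} W. Yang, \emph{Statistically convex-cocompact actions of groups with contracting
elements}, Int. Math. Res. Not. (2019).

\end{thebibliography}

\end{document}
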